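# A Limit Theorem for Partial Match and Range Queries in k-d Trees and Quadtrees of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The k-d tree and the quadtree are the standard search trees for multidimensional data. The mean cost of a random partial match query in these trees has long been known in every dimension. The variance, the limit law and the cost of the worst query have been found only in the plane. We determine them in every dimension and for every set of specified coordinates. The scaled cost converges to a continuous random field, almost surely and with all moments, uniformly over all queries and at a polynomial rate. We deduce a uniform limit theorem for orthogonal range search. The proof adapts the approach of Leckey, Neininger and Szpankowski to tries with Markovian input: a contracting system of recurrences, transfer theorems for that system, and a bound on the increments of the mean.

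## 1 Introduction

*Multidimensional search trees* store records with several numerical attributes so that they can be retrieved by conditions on any of them. The quadtree was introduced by Finkel and Bentley in 1974 [14] and the k-d tree by Bentley in 1975 [1]. Both are used in databases, geographic information systems, graphics and statistics.

Each node of such a tree is responsible for a box, called its *cell*. It stores the first point inserted into the cell and cuts the cell at that point. A quadtree cuts along all $d$ coordinates. A k-d tree cuts along one coordinate, chosen cyclically.

A *partial match query* prescribes some coordinates and asks for all records that agree with them. A *range query* asks for all records in a box. In both cases the search visits the nodes whose cells meet the query set, and the number of these nodes is its cost. We study the cost for $n$ independent uniform points, as a random function of the query.

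For a uniformly random partial match query the mean cost has order $n^\alpha$, with an algebraic exponent $\alpha$. This is due to Flajolet and Puech [16] for k-d trees and to Flajolet, Gonnet, Puech and Robson [15] for quadtrees. Chern and Hwang [6, 7] found the leading constants. The first distributional results [21, 22, 23] concern a recurrence in which the query is drawn afresh in each subtree. As explained in [3], this ignores a dependence between the subtrees, so it does not give the law of the actual cost.

The actual cost is well understood for $d=2$. Curien and Joseph [9] found its mean at a fixed query. Broutin, Neininger and Sulzbach [3] proved a functional limit theorem, which gives the variance and the worst query. Curien [8] proved strong convergence, and Broutin and Sulzbach [4] treated range queries. In higher dimensions, Duch, Lau and Martínez [11, 12] derived the shape of the mean at a fixed query from a limiting integral equation; in [12] the convergence of the scaled mean is a hypothesis. To the best of our knowledge, the variance, the limit law and the worst query have remained open for every $d\ge3$. We settle these questions and prove the convergence of the mean.

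The contraction method goes back to Rösler [24]. It applies most directly when the subtrees of the root are smaller copies of the original problem. Here they are not, because the cutting directions and the relative position of the query both change. Leckey, Neininger and Szpankowski [20] met the same obstacle for tries built from a Markov source. They wrote one recurrence for each state and contracted the whole system; see also Knape and Neininger [19]. They controlled the moments by transfer theorems for systems, and they replaced a precise expansion of the mean by a bound on its increments.

We follow this plan, with a state that includes the position of the query. The increment bound lets us replace subtree sizes by their conditional means, after which the system factors over the coordinates. Since our limit lives on the same probability space as the tree, we contract moments of the error rather than a Zolotarev distance. The resulting error exponent is the same for all moments. A union bound then gives uniformity in the query, whatever the dimension.

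Several ingredients have planar precursors. The Markov chain of the relative query position appears in [9]. The martingale of Section 6, and the use of concentration to make it converge uniformly, extend constructions in [3, 8]. Range search is related to partial match in [5, 13], and one-sided counts are used for this purpose in [4].

**Notations:** We write $[d]=\{1,\dots,d\}$, $\mathrm B$ for the beta function and $\|\cdot\|_p$ for the $L^p$ norm. The letter $C$ denotes finite constants that may vary. These constants and all $O$-terms are uniform in the query. Operators act on bounded complex Borel functions with the supremum norm.

## 2 Main Results

**The trees.** Fix $d\ge2$. Let $(p_{ij})$ be an irreducible stochastic matrix, possibly periodic, on a finite set $\Sigma$. Let $D_i$, $i\in\Sigma$, be nonempty subsets of $[d]$ whose union is $[d]$.

Every node $v$ has a state $\sigma_v\in\Sigma$ and a cell, which is a product of intervals $[\cdot,\cdot)$. The root has cell $[0,1)^d$ and a given state $i$. Independent uniform points $X_1,X_2,\dots$ are inserted in order, and a node stores the first point that reaches it. The hyperplanes through this point orthogonal to the axes in $D_{\sigma_v}$ cut its cell into the cells of its children. Later points are passed to the child whose cell contains them. The states of the children are drawn from row $\sigma_v$, independently of each other and of everything else. Almost surely every node is eventually occupied, which defines an infinite tree.

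The model contains three classical structures.

- The quadtree has one state, with $D=[d]$.
- The k-d tree has $\Sigma=[d]$, $D_i=\{i\}$ and cyclic transitions.
- The relaxed k-d tree [10] has $\Sigma=[d]$, $D_i=\{i\}$ and $p_{ij}=1/d$.

Trees whose nodes cut varying sets of coordinates were introduced in [2].

**Partial match.** Let $S\subset[d]$ have $s$ elements, $0<s<d$, and put $Q=[0,1)^S$. The cost $Y_n^i(q)$ of a query $q\in Q$ is the number of nodes occupied after $n$ insertions whose cells meet the flat $\{x:x_c=q_c\text{ for all }c\in S\}$.

Put $s_i=|D_i\cap S|$, $f_i=|D_i\setminus S|$ and
$$\lambda_i(\theta)=\Big(\frac2{\theta+2}\Big)^{s_i}\Big(\frac2{\theta+1}\Big)^{f_i}.$$
Let $\rho(\theta)$ be the Perron root of $A(\theta)=(\lambda_i(\theta)p_{ij})$. We shall often use that the Perron root of an irreducible matrix strictly decreases when a row is scaled down. Thus $\rho$ is continuous and strictly decreasing, with $\rho(0)>1>\rho(1)$. Define $\alpha=\alpha(S)\in(0,1)$ by $\rho(\alpha)=1$. For k-d trees and quadtrees this is the classical equation $(\alpha+2)^s(\alpha+1)^{d-s}=2^d$.

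Fix a positive vector $r$ with $A(\alpha)r=r$, and set
$$h(q)=\prod_{c\in S}\big(q_c(1-q_c)\big)^{\alpha/2}.$$
Let $e_1=2/(2\alpha+1)$ and $e_2=2\mathrm B(\alpha+1,\alpha+1)$. Since $\rho(2\alpha)<1$, the following linear system has a unique solution $u$:
$$u_i=\lambda_i(2\alpha)\sum_jp_{ij}u_j+\frac{(e_1+e_2)^{f_i}-e_1^{f_i}}{(\alpha+1)^{s_i}}\Big(\sum_jp_{ij}r_j\Big)^2 .\tag{1}$$

**Theorem 2.1.** *There are constants $\kappa,\varepsilon>0$ and, for each root state $i$, a random continuous function $Z^i$ on $[0,1]^S$ such that*
$$\sup_{q\in Q}\big|n^{-\alpha}Y_n^i(q)-\kappa Z^i(q)\big|=O(n^{-\varepsilon})$$
*almost surely and in $L^p$ for every $p<\infty$. The maximum of $Z^i$ has all moments.*

*For every $q$ we have $Z^i(q)\overset d=h(q)\Psi_i$, where the law of $\Psi_i$ does not depend on $q$. Moreover $\Psi_i>0$ almost surely, $\mathbb E\Psi_i=r_i$ and $\mathbb E\Psi_i^2=u_i>r_i^2$. In particular,*
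$$\mathbb EY_n^i(q)=\kappa r_ih(q)n^\alpha+O(n^{\alpha-\varepsilon}),\qquad \operatorname{Var}Y_n^i(q)=\kappa^2(u_i-r_i^2)h(q)^2n^{2\alpha}+O(n^{2\alpha-\varepsilon}).$$

It follows that $n^{-\alpha}\max_qY_n^i(q)\to\kappa\max Z^i$ almost surely and with all moments. So the worst query has the same order of cost as a typical one. For an independent uniform query $\xi$, the limit law is that of $\kappa h(\xi)\Psi_i$ with independent factors, and
$$\operatorname{Var}Y_n^i(\xi)\sim\kappa^2\Big(u_i\,\mathrm B(\alpha+1,\alpha+1)^s-r_i^2\,\mathrm B(\tfrac\alpha2+1,\tfrac\alpha2+1)^{2s}\Big)n^{2\alpha}.$$
Comparing $\mathbb EY_n^i(\xi)$ with [6, 7, 21] identifies $\kappa$ for the three classical structures.

**Range search.** For a box $B=\prod_c[a_c,b_c]\subset[0,1]^d$, let $R_n(B)$ be the number of occupied nodes whose cells meet $B$. Put $\alpha_c=\alpha(\{c\})$ and $\alpha_*=\max_c\alpha_c$.

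**Theorem 2.2.** *We have $\alpha_*>1/2$. For each root state there is a random function $W$, continuous in the corners of $B$, such that*
$$\sup_B\Big|\frac{R_n(B)-n\operatorname{vol}(B)}{n^{\alpha_*}}-W(B)\Big|\longrightarrow0$$
*almost surely and in $L^p$ for every $p<\infty$. If $B\subset(0,1)^d$ has positive volume, then $W(B)>0$ almost surely.*

The field $W$ is given in (14). Section 3 sets up the recurrences and Section 4 proves the transfer theorems. Section 5 treats the mean, and Section 6 constructs $Z^i$. Theorems 2.1 and 2.2 are proved in Sections 7 and 8.

## 3 Recursive Distributional Equations

Let $V_v$ be the volume of the cell of $v$. Let $H_k(q)$ be the set of nodes of depth $k$ in the infinite tree whose cells meet the flat of $q$. For $v\in H_k(q)$, let $q_v\in Q$ be the image of $q$ when the cell is rescaled to $[0,1)^d$. A superscript $(v)$ marks quantities computed in the rescaled subtree of $v$.

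For range search we also need one-sided counts. Until the end of Section 7, a visited node storing $x$ is therefore counted with weight $\chi(x,q)$. Here $\chi$ is one of
$$1,\qquad \mathbf 1\{x_c\le q_c\},\qquad\mathbf 1\{x_c>q_c\},$$
for a fixed $c\in S$. Theorem 2.1 concerns $\chi=1$.

Let $N_v$ be the number of the first $n$ points stored in the subtree of $v$. Then $Y^i_0=0$, and for $n\ge1$,
$$Y_n^i(q)=\chi(X_1,q)+\sum_{v\in H_1(q)}Y^{(v)}_{N_v}(q_v).\tag{2}$$
Given $X_1$ and the states of the children, $N_v$ is binomial with parameters $n-1$ and $V_v$. Given also the $N_v$, the rescaled subtrees with their insertion orders are independent copies of the model with root states $\sigma_v$. Likewise the rescaled subtrees at depth $k$ are independent copies given $\mathcal F_k$, the $\sigma$-field of all cells and states of depth at most $k$.

Thus (2) is a system of recurrences indexed by $(i,q)$. We attach three operators to it:
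$$\mathcal Dg(i,n,q)=\mathbb E\sum_{v\in H_1(q)}g(\sigma_v,N_v,q_v),\qquad \mathcal Lg(i,x,q)=\mathbb E\sum_{v\in H_1(q)}g(\sigma_v,xV_v,q_v),$$
$$T_\theta g(i,q)=\mathbb E\sum_{v\in H_1(q)}V_v^\theta\, g(\sigma_v,q_v).$$
Here $x>0$ is real, and $\mathcal Dg=0$ at $n=0$. The map $\theta\mapsto T_\theta$ is holomorphic in operator norm for $\operatorname{Re}\theta>0$.

The operator $T_\theta$ factors over the coordinates. Cut $[0,1)$ at a uniform point. Let $\ell$ be the length of the part containing $y$, and let $y'$ be the relative position of $y$ in that part. Put $K_\theta g(y)=\mathbb E[\ell^\theta g(y')]$, and let $K_{\theta,c}$ be this operator acting on coordinate $c$. Then
$$T_\theta g(i,\cdot)=\Big(\frac2{\theta+1}\Big)^{f_i}\Big(\prod_{c\in D_i\cap S}K_{\theta,c}\Big)\sum_jp_{ij}\,g(j,\cdot).\tag{3}$$

For $0<y<1$, the cut multiplies one of the two distances from $y$ to the endpoints by a uniform factor. Hence
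$$\ell^2y'(1-y')\overset d=y(1-y)\,U,\qquad U\text{ uniform on }[0,1].\tag{4}$$
So $h_\theta(y)=(y(1-y))^{\theta/2}$ satisfies $K_\theta h_\theta=\frac2{\theta+2}h_\theta$. By (3), $\rho(\theta)$ is an eigenvalue of $T_\theta$ for real $\theta>0$. In particular,
$$T_\alpha\phi=\phi,\qquad\text{where }\phi(i,q)=r_ih(q).\tag{5}$$

## 4 Transfer Theorems for the Moments

The first lemma says that the system contracts at growth rates above $n^\alpha$.

**Lemma 4.1.** *For every $\theta>\alpha$ there is $\delta>0$ with the following property. If $g\ge0$ vanishes at $n=0$ and $g\le(1+\delta)\mathcal Dg+Cn^\theta$, then $g=O(n^\theta)$.*

The second gives the leading term when the toll is small.

**Lemma 4.2.** *Let $0\le g(i,x,q)\le x$ be nondecreasing in $x$ and zero for $x<1$. Suppose that $|g-\mathcal Lg|\le Cx^\gamma$ for some $0<\gamma<\alpha$. Then there are $\kappa\ge0$ and $\beta<\alpha$ such that, as $x\to\infty$,*
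$$g(i,x,q)=\kappa\,\phi(i,q)\,x^\alpha+O(x^\beta).$$

Both follow from spectral properties of $T_\theta$.

**Lemma 4.3.** *(a) For real $\theta>0$ we have $\|T_\theta^k\|\le C_\theta\,\rho(\theta)^k$.*

*(b) There is $\varepsilon>0$ such that $(1-T_\theta)^{-1}$ is holomorphic on the strip $\alpha-\varepsilon\le\operatorname{Re}\theta\le2$, except for a simple pole at $\alpha$. The residue has range $\mathbb C\phi$. On this strip, $(1-T_\theta)^{-1}$ is bounded outside each neighbourhood of $\alpha$.*

*Proof of Lemma 4.3.* For real $\theta>0$ write $\bar K_c=\frac{\theta+2}2K_{\theta,c}$. These operators commute. Iterating (3) gives
$$T_\theta^kg(i_0,\cdot)=\sum_{i_1,\dots,i_k}\ \prod_{l<k}A(\theta)_{i_li_{l+1}}\ \Big(\prod_{c\in S}\bar K_c^{\,n_c}\Big)g(i_k,\cdot),\tag{6}$$
where $n_c=\#\{l<k:c\in D_{i_l}\}$. By Lemma A.1 in the appendix, $\|\bar K_c^k-\Pi_c\|\le C\zeta^k$ for some $\zeta\in(0,1)$, where $\Pi_c$ projects onto $h_\theta$ in coordinate $c$. So the operator products in (6) are uniformly bounded. The row sums of $A(\theta)^k$ are $O(\rho(\theta)^k)$, which proves (a).

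Now take $\theta=\alpha$ and $\Pi=\prod_{c\in S}\Pi_c$. This projection commutes with $T_\alpha$. On its range, $T_\alpha$ acts as the matrix $A(\alpha)$, for which $1$ is an algebraically simple eigenvalue. Telescoping gives
$$\Big\|\prod_c\bar K_c^{n_c}-\Pi\Big\|\le C\sum_c\zeta^{n_c}.$$
Hence (6) yields $\|T_\alpha^k(1-\Pi)\|\le C\sum_c\|A_c^k\|$, where $A_c$ is $A(\alpha)$ with every row $i$ such that $c\in D_i$ multiplied by $\zeta$. Each $A_c$ has Perron root less than $1$. So $1$ is an isolated, algebraically simple eigenvalue of $T_\alpha$.

Under a holomorphic perturbation, such an eigenvalue and its rank-one projection persist and are holomorphic [18, Ch. VII, §1.3]. For real $\theta$ near $\alpha$, the perturbed eigenvalue is $\rho(\theta)$. As no $D_i$ is empty, $\rho(\theta)\le(\alpha+2)/(\theta+2)$ for $\theta\ge\alpha$, and so $\rho'(\alpha)<0$. This proves (b) on some square $|\operatorname{Re}\theta-\alpha|\le t$, $|\operatorname{Im}\theta|\le t$.

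For $\operatorname{Re}\theta\ge\alpha+t$ we have $\|T_\theta^k\|\le\|T_{\alpha+t}^k\|$, which is summable by (a).

Finally, let $\theta$ lie in the strip with $|\operatorname{Im}\theta|\ge t$. Then $(\operatorname{Re}\theta+1)/|\theta+1|\le\tau:=3/\sqrt{9+t^2}<1$. Put $\tilde T_ag(i,q)=\tau^{f_i}T_ag(i,q)$. By (3),
$$|T_\theta g|\le\tilde T_{\alpha-\varepsilon}|g|.$$
Some $f_i$ is positive, so the expansion (6) shows that $\|\tilde T_\alpha^k\|<1$ for some $k$. By norm continuity, the same holds for $\tilde T_{\alpha-\varepsilon}$ if $\varepsilon<t$ is small enough. Thus $\sum_kT_\theta^k$ converges uniformly on this last region. ∎

*Proof of Lemma 4.1.* Put $\theta'=\min(\theta,1)>\alpha$. By $N_v\le n$ and Jensen's inequality, $\mathbb E[N_v^\theta\mid\mathcal F_1]\le n^\theta V_v^{\theta'}$. So $\mathcal D^k(n^\theta)\le n^\theta\,T_{\theta'}^k1$. Since $N_v\le n-1$, the function $\mathcal D^kg$ vanishes at $n\le k$. Iterating the hypothesis gives
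$$g\le Cn^\theta\sum_{k\ge0}(1+\delta)^k\|T_{\theta'}^k\|.$$
By Lemma 4.3(a), it suffices to choose $\delta$ with $(1+\delta)\rho(\theta')<1$. ∎

*Proof of Lemma 4.2.* Put $b=g-\mathcal Lg$, which vanishes for $x<1$. Write
$$g^*(\theta)=\int_0^\infty g(\cdot,x,\cdot)\,x^{-\theta-1}dx .$$
For $\operatorname{Re}\theta>1$, Fubini's theorem gives $(\mathcal Lg)^*=T_\theta g^*$, so $g^*=(1-T_\theta)^{-1}b^*$. Shrink $\varepsilon$ in Lemma 4.3 so that $\alpha-\varepsilon>\gamma$. Then $b^*$ is bounded and holomorphic on the strip. Hence $g^*$ extends to the strip with at most a simple pole at $\alpha$, with residue $\kappa\phi$ for some constant $\kappa$. It is bounded away from $\alpha$.

For $0<\eta\le1$, put $\bar g(x)=\mathbb E\,g(i,xe^{\eta(U+U')},q)$ with $U,U'$ independent and uniform. This function is continuous, and its transform is $g^*k_\eta$, where
$$k_\eta(\theta)=\Big(\frac{e^{\eta\theta}-1}{\eta\theta}\Big)^2=O\big(\min(1,|\eta\theta|^{-2})\big)$$
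on the strip. Apply Mellin inversion on $\operatorname{Re}\theta=2$ and move the line to $\operatorname{Re}\theta=\alpha-\varepsilon$. This gives
$$\bar g(x)=\kappa\,\phi(i,q)\,k_\eta(\alpha)\,x^\alpha+O(x^{\alpha-\varepsilon}/\eta).$$
We have $k_\eta(\alpha)=1+O(\eta)$, and $\bar g(xe^{-2\eta})\le g(i,x,q)\le\bar g(x)$ by monotonicity. The choice $\eta=x^{-\varepsilon/2}$ proves the expansion with $\beta=\alpha-\varepsilon/2$. Since $g\ge0$, also $\kappa\ge0$. ∎

## 5 Analysis of the Mean

Let $m_\chi(i,n,q)=\mathbb EY_n^i(q)$.

**Theorem 5.1.** *There are $\kappa>0$ and $\beta\in(\alpha/2,\alpha)$ such that, for all $n\ge0$,*
$$|m_\chi(i,n,q)-\kappa_\chi\,\phi(i,q)\,n^\alpha|\le Cn^\beta .$$
*Here $\kappa_\chi=\kappa$ for $\chi=1$, and $\kappa_\chi=\kappa/2$ for the one-sided counts.*

The mean satisfies a recurrence with the operator $\mathcal D$. The following bound on its increments allows us to pass to $\mathcal L$. It plays the part of the Lipschitz estimate in [20].

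**Proposition 5.2.** *For $\theta>\alpha$ and $0\le n\le n'$,*
$$0\le m_\chi(i,n',q)-m_\chi(i,n,q)\le C_\theta(n'-n)^\theta .$$

*Proof.* The increments of a one-sided count lie between $0$ and those of the full count, so we may take $\chi=1$. By (2), $m_1=\mathcal Dm_1+1$ for $n\ge1$. Lemma 4.1 gives $m_1\le C_\theta n^\theta$.

After $n$ insertions, the cube is partitioned by the cells of the nodes that could store the next point. The increment $m_1(i,n+1,q)-m_1(i,n,q)$ is the expected total volume of those cells that meet the query. Each insertion refines the partition, so this volume is nonincreasing in $n$. Hence $m_1(i,n',q)-m_1(i,n,q)\le m_1(i,n'-n,q)$. ∎

*Proof of Theorem 5.1.* Put $g(i,x,q)=m_\chi(i,\lfloor x\rfloor,q)$. For $x\ge1$ and $n=\lfloor x\rfloor$ we have
$$|N_v-\lfloor xV_v\rfloor|\le|N_v-(n-1)V_v|+3.$$
By (2), Proposition 5.2 with $\theta=3\alpha/2$, and the variance of the binomial law,
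$$|g-\mathcal Lg|\le1+C\,\mathbb E\sum_{v\in H_1(q)}|N_v-\lfloor xV_v\rfloor|^{3\alpha/2}\le Cx^{3\alpha/4}.$$
Lemma 4.2 gives the expansion with some $\kappa_\chi\ge0$. We may increase $\beta$ so that $\beta>\alpha/2$.

The two one-sided counts add up to the full count. At the centre of $Q$ they have the same law, by reflection in coordinate $c$. So each has constant $\kappa/2$, where $\kappa$ is the constant for $\chi=1$.

It remains to show that $\kappa>0$. Put $\mu=(n-1)V_v$. Size-biasing the binomial law and applying Jensen's inequality gives
$$\mathbb E[N_v^\alpha\mid\mathcal F_1]\ge\mu(1+\mu)^{\alpha-1}\ge(1+\mu)^\alpha-1\ge(nV_v)^\alpha-1 .$$
With (5), this yields $\phi n^\alpha\le\mathcal D(\phi n^\alpha)+C$ for $n\ge1$. Induction on $n$ gives $\phi n^\alpha\le Cm_1$, so $\kappa>0$. ∎

## 6 Analysis of the Limit Field and Its Variance

For a node $v$ with cell $\prod_c[x_c,x_c')$ and for $q\in[0,1]^S$, put
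$$w_v(q)=\prod_{c\in S}\big((q_c-x_c)_+(x_c'-q_c)_+\big)^{\alpha/2}\prod_{c\notin S}(x'_c-x_c)^\alpha,\qquad M_k(q)=\sum_{|v|=k}r_{\sigma_v}w_v(q).$$
Thus $w_v(q)=V_v^\alpha h(q_v)$ if the cell meets the query, and $w_v(q)=0$ otherwise. By (5), $M_k(q)$ is an $\mathcal F_k$-martingale with mean $\phi(i,q)$.

**Theorem 6.1.** *The functions $M_k$ converge uniformly, almost surely and in every $L^p$, to a continuous function $Z^i$. It vanishes on the boundary of $[0,1]^S$, has the marginal laws stated in Theorem 2.1, and satisfies*
$$Z^i(q)=\sum_{v\in H_1(q)}V_v^\alpha Z^{(v)}(q_v),\qquad q\in Q.\tag{7}$$
*For every $p$ there is $\nu_p>0$ such that its modulus of continuity $\omega$ satisfies $\|\omega(t)\|_p\le C_pt^{\nu_p}$ for $t\le1$.*

*Proof.* Put $V_k^*=\max_{|v|=k}V_v$. For $t\ge1$,
$$\mathbb E(V_k^*)^t\le\mathbb E\sum_{|v|=k}V_v^t\le\Big(\frac2{t+1}\Big)^k.\tag{8}$$
Take $p\ge2/\alpha$ and put $\gamma_p=2/(\alpha p+1)<1$.

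Given $\mathcal F_k$, the increment $M_{k+1}(q)-M_k(q)$ is a sum of independent centred terms, one for each $v$ of depth $k$. The term of $v$ is at most $Cw_v(q)$ in absolute value, because the weight of a child is at most that of its parent. Also
$$\sum_{|v|=k}w_v(q)^2\le C(V_k^*)^\alpha M_k(q).$$
The inequalities of Hoeffding and Cauchy–Schwarz, together with (8), give
$$\mathbb E|M_{k+1}(q)-M_k(q)|^p\le C_p\,\gamma_p^{k/2}\,\big(\mathbb EM_k(q)^p\big)^{1/2}.\tag{9}$$
Hence $\|M_{k+1}(q)\|_p^{1/2}\le\|M_k(q)\|_p^{1/2}+C_p\gamma_p^{k/(2p)}$. So the last factor in (9) is bounded in $k$ and $q$.

Each $w_v$ is Hölder continuous with exponent $\alpha/2$ and constant at most $d$. Therefore
$$|M_k(q)-M_k(q')|\le C2^{dk}|q-q'|^{\alpha/2}.\tag{10}$$
Let $\eta=2^{-2(d+1)/\alpha}$. Sum (9) over a grid of mesh $\eta^k$, and use (10) between the grid points. This gives
$$\Big\|\sup_q|M_{k+1}(q)-M_k(q)|\Big\|_p\le C_p\big(\eta^{-d}\gamma_p^{1/2}\big)^{k/p}+C2^{-k}.$$
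For all large $p$ we have $\eta^{-d}\gamma_p^{1/2}<1$. So $M_k$ converges uniformly, almost surely and at a geometric rate in every $L^p$. For $t\le\eta^k$, (10) gives
$$\omega(t)\le C2^{-k}+2\sup_q|Z^i(q)-M_k(q)|,$$
which proves the bound on $\omega$.

Equation (7) follows by letting $k\to\infty$ in $M_{k+1}(q)=\sum_{v\in H_1(q)}V_v^\alpha M_k^{(v)}(q_v)$. For interior $q$, this identity reads
$$\frac{M_{k+1}(q)}{h(q)}=\sum_{v\in H_1(q)}\frac{w_v(q)}{h(q)}\cdot\frac{M_k^{(v)}(q_v)}{h(q_v)}.$$
By (4), the joint law of the coefficients $w_v(q)/h(q)$ does not depend on $q$. By induction, neither does the law of $M_k(q)/h(q)$. The laws of the limits $\Psi_i$ satisfy
$$\Psi_i\overset d=\prod_{c\in D_i\cap S}U_c^{\alpha/2}\sum_{e\in\{0,1\}^{D_i\setminus S}}\Big(\prod_{c\in D_i\setminus S}|e_c-U_c|^\alpha\Big)\Psi^{(e)}_{\sigma_e}.\tag{11}$$
Here the $U_c$ are uniform, the $\sigma_e$ are drawn from row $i$, the $\Psi_j^{(e)}$ are copies of $\Psi_j$, and all these variables are independent.

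Since $\mathbb E(U^\alpha+(1-U)^\alpha)^2=e_1+e_2$, squaring (11) shows that the second moments solve (1). The conditional mean of the right side of (11) given the $U_c$ is not constant, because $0<\alpha<1$ and $D_i\ne\emptyset$. So $u_i>r_i^2$.

Finally, $z_i=\mathbb P(\Psi_i=0)<1$ satisfies
$$z_i=\Big(\sum_jp_{ij}z_j\Big)^{2^{f_i}}\le\sum_jp_{ij}z_j.$$
By irreducibility, $z_i$ is constant in $i$. As some $f_i$ is positive, this constant is zero. ∎

## 7 Uniform Convergence

Put $\Delta_n^i(q)=Y_n^i(q)-\kappa_\chi n^\alpha Z^i(q)$, and let $\beta$ be as in Theorem 5.1.

**Theorem 7.1.** *For each of the three weights $\chi$ and every $\beta'>\beta$, we have $\sup_q|\Delta_n^i(q)|=O(n^{\beta'})$ almost surely and in every $L^p$.*

We first treat a single query.

**Proposition 7.2.** *For every integer $p\ge2$ we have $\mathbb E|\Delta_n^i(q)|^p\le C_pn^{p\beta}$.*

*Proof.* By (2) and (7), for $n\ge1$,
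$$\Delta_n^i(q)=\sum_{v\in H_1(q)}\Delta_{N_v}^{(v)}(q_v)+b_n,$$
where
$$b_n=\chi(X_1,q)+\kappa_\chi\sum_{v\in H_1(q)}\big(N_v^\alpha-(nV_v)^\alpha\big)Z^{(v)}(q_v).$$
The inequality $|x^\alpha-y^\alpha|\le|x-y|^\alpha$, the moments of the binomial law and Theorem 6.1 give
$$\|b_n\|_p\le C_pn^{\alpha/2}\le C_pn^\beta.$$

Put $g_p(i,n,q)=\mathbb E|\Delta_n^i(q)|^p$. We argue by induction on $p$, and first show that
$$\mathbb E\Big|\sum_{v\in H_1(q)}\Delta^{(v)}_{N_v}(q_v)\Big|^p\le\mathcal Dg_p(i,n,q)+C_pn^{p\beta}.\tag{12}$$
Given $\mathcal F_1$ and the $N_v$, the summands are independent, and there are at most $2^d$ of them.

For $p=2$, each mixed term is a product of two conditional means. It is $O(n^{2\beta})$ by Theorem 5.1. For $p\ge3$, expand the $p$-th power of the sum of the absolute values. The pure powers give $\mathcal Dg_p$. Each mixed term is a product of conditional moments of orders less than $p$, so it is $O(n^{p\beta})$ by the induction hypothesis. This proves (12).

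For $x,y\ge0$ and $\delta>0$ we have $(x+y)^p\le(1+\delta)x^p+C_{p,\delta}y^p$. Hence, for every $\delta>0$,
$$g_p\le(1+\delta)\mathcal Dg_p+C_{p,\delta}\,n^{p\beta}.$$
Since $p\beta\ge2\beta>\alpha$, Lemma 4.1 completes the induction. ∎

*Proof of Theorem 7.1.* Fix $p$ and a large integer $J$. Let $G$ be the grid of mesh $n^{-J}$ in $Q$. Let $\Gamma$ be the event that, in each coordinate $c$, the numbers $0,1,X_{1,c},\dots,X_{n,c}$ are at mutual distances at least $n^{-J}$. Its complement has probability $O(n^{2-J})$.

The cost depends on $q$ only through the indicators $\mathbf 1\{X_{j,c}\le q_c\}$. So on $\Gamma$, every query has the same cost as some grid point within $n^{-J}$ of it in each coordinate. Since all costs lie in $[0,n]$,
$$\sup_q|\Delta_n^i(q)|\le\max_{q\in G}|\Delta_n^i(q)|+\kappa n^\alpha\omega(dn^{-J})+n(1-\mathbf 1_\Gamma).$$
By Theorem 6.1, we can choose $J$ so that the last two terms are bounded in $L^p$. For every integer $p'\ge\max(p,2)$, Proposition 7.2 gives
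$$\Big\|\max_{q\in G}|\Delta_n^i(q)|\Big\|_{p'}\le C_{p'}\,n^{\beta+Jd/p'}.$$
Taking $p'$ large proves the $L^p$ bound. As $p$ and $\beta'>\beta$ are arbitrary, Markov's inequality and the Borel–Cantelli lemma give the almost sure bound. ∎

*Proof of Theorem 2.1.* Apply Theorem 7.1 with $\chi=1$ and $\beta<\beta'<\alpha$, and put $\varepsilon=\alpha-\beta'$. The properties of $Z^i$ were proved in Theorem 6.1. The expansions of the mean and the variance follow from the $L^2$ bound. ∎

## 8 Orthogonal Range Queries

Fix the root state. For $S=\{c\}$, write $\kappa_c$ and $Z_c$ for the constant and the field of Theorem 2.1. Put
$$Z_{c,v}(y)=V_v^{\alpha_c}Z_c^{(v)}(y_v)$$
if the cell of $v$ meets $\{x_c=y\}$, and $Z_{c,v}(y)=0$ otherwise. This is continuous in $y$, because $Z_c^{(v)}$ vanishes at $0$ and $1$.

Let $B^{(c)}$ be the box obtained from $B$ by replacing its $c$-th side with $[0,1]$. Let $\pi_{c,v}(B)$ be the fraction of the volume of the cell of $v$ that lies in $B^{(c)}$. Among the occupied nodes whose cells meet $\{x_c=y\}$ and whose points $x$ lie in $B^{(c)}$, let $Y_n^{c,-}(y,B)$ count those with $x_c\le y$, and let $Y_n^{c,+}(y,B)$ count the others.

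**Proposition 8.1.** *Almost surely, the sums $\sum_{|v|=k}\pi_{c,v}(B)Z_{c,v}(y)$ converge uniformly as $k\to\infty$ to a continuous function $Z_c(y,B)$, and*
$$n^{-\alpha_c}Y_n^{c,\pm}(y,B)\longrightarrow\tfrac12\kappa_cZ_c(y,B)\qquad\text{uniformly in }(y,B).$$

*Proof.* Let $F_n$ be the largest number of occupied nodes whose cells meet one flat $\{x_c=y,\ x_{c'}=z\}$ with $c'\ne c$. There is $\alpha'\in(0,\alpha_c)$ such that
$$F_n=O(n^{\alpha'})\qquad\text{almost surely}.\tag{13}$$
For $d\ge3$ this follows from Theorem 2.1, because enlarging $S$ strictly decreases $\alpha(S)$. For $d=2$ such a flat meets only one cell of each depth. The height of the tree is almost surely $O(\log n)$, since $\mathbb E\sum_{|v|=k}N_v(N_v-1)\le n^2(2/3)^k$.

Let $\Omega_k$ be the supremum, over these flats, of the sum of $Z_{c,v}(y)$ over the nodes of depth $k$ whose cells meet the flat. We show that $\Omega_k\to0$ almost surely.

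Choose $\delta>0$ with $\theta:=\alpha'/(1-\delta)<\alpha_c$. Almost surely, for large $n$, every box of volume at least $n^{\delta-1}$ has one of $X_1,\dots,X_n$ in its interior. Indeed, it contains a box of at least half its volume with corners in $n^{-2}\mathbb Z^d$. There are polynomially many such boxes, and each is empty with probability at most $\exp(-n^\delta/2)$.

A node with a sample point in the interior of its cell is occupied. So by (13) there is a finite random $\Lambda$ such that, for all $t\le1$, each of our flats meets at most $\Lambda t^{-\theta}$ cells of the infinite tree of volume at least $t$. Summing over dyadic classes of volumes gives
$$\Omega_k\le C\Lambda\,(V_k^*)^{\alpha_c-\theta}\max_{|v|=k}\ \max_yZ_c^{(v)}(y).$$
By (8), $V_k^*$ decays exponentially almost surely. The last factor is a maximum of at most $2^{dk}$ variables with uniformly bounded moments of every order, so it is $e^{o(k)}$ almost surely. Thus $\Omega_k\to0$.

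Now fix $k$. Since $N_v/n\to V_v$, Theorem 7.1 applies in the subtree of each node $v$ of depth $k$. Almost surely, its one-sided counts divided by $n^{\alpha_c}$ converge uniformly to $\frac12\kappa_cZ_{c,v}$. A cell that meets no hyperplane $\{x_{c'}=a_{c'}\}$ or $\{x_{c'}=b_{c'}\}$ with $c'\ne c$ is either contained in $B^{(c)}$ or disjoint from it. Hence
$$\limsup_{n\to\infty}\ \sup_{y,B}\Big|n^{-\alpha_c}Y_n^{c,\pm}(y,B)-\frac{\kappa_c}2\sum_{|v|=k}\pi_{c,v}(B)Z_{c,v}(y)\Big|\le d\,\kappa_c\,\Omega_k .$$
So the continuous sums form a uniform Cauchy sequence, and both assertions follow. ∎

*Proof of Theorem 2.2.* Define
$$W(B)=\frac12\sum_{c:\ \alpha_c=\alpha_*}\kappa_c\big(Z_c(a_c,B)+Z_c(b_c,B)\big).\tag{14}$$
Let $E_n(B)$ be the number of visited nodes whose points lie outside $B$.

Call a node exceptional if its cell meets two nonparallel facet hyperplanes of $B$, or if its point lies on a facet hyperplane. By (13), almost surely there are $o(n^{\alpha_*})$ occupied exceptional nodes, uniformly in $B$.

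Suppose that a nonexceptional visited node stores $x\notin B$. Then $x_c<a_c$ or $x_c>b_c$ for some $c$. Its cell meets the corresponding hyperplane and is contained in $B^{(c)}$. So the node is counted exactly once in
$$\sum_c\big(Y_n^{c,-}(a_c,B)+Y_n^{c,+}(b_c,B)\big).$$
Conversely, every nonexceptional node counted in this sum is counted by $E_n(B)$. Proposition 8.1 therefore gives $n^{-\alpha_*}E_n\to W$ uniformly, almost surely.

Moreover, $\sup_BE_n(B)$ is at most twice the sum over $c$ of the worst partial match costs for $S=\{c\}$. By Theorem 2.1, $n^{-\alpha_*}\sup_BE_n(B)$ is bounded in every $L^p$. So the convergence also holds in every $L^p$.

The difference $R_n(B)-E_n(B)$ is the number of sample points in $B$. It equals $n\operatorname{vol}(B)+O(\sqrt{n\log n})$ uniformly in $B$, almost surely and in $L^p$. This follows by applying Hoeffding's inequality to boxes with corners on a grid of mesh $1/n$ and sandwiching. So the convergence in the theorem follows once we show $\alpha_*>1/2$.

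Let $(\varpi_i)$ be the stationary law of $(p_{ij})$. Choose $c$ to minimize $\sum_i\varpi_i\mathbf 1\{c\in D_i\}$, and take $S=\{c\}$. Then $0<\bar s\le\bar f$, where $\bar s=\sum_i\varpi_is_i$ and $\bar f=\sum_i\varpi_if_i$. Jensen's inequality for products along the stationary chain gives $\log\rho(\theta)\ge\sum_i\varpi_i\log\lambda_i(\theta)$. Therefore
$$\log\rho(1/2)\ge\bar s\log\tfrac45+\bar f\log\tfrac43\ge\bar s\log\tfrac{16}{15}>0,$$
and so $\alpha_c>1/2$.

Finally, let $B\subset(0,1)^d$ have positive volume, and take $c$ with $\alpha_c=\alpha_*$. Consider the nested cells that contain the centre of the facet of $B$ in $\{x_c=a_c\}$. By irreducibility they are cut infinitely often in every coordinate, so they shrink to a point almost surely. One of them, belonging to a node $v$, therefore lies in $B^{(c)}$. By (7) and the positivity of the $\Psi_j$, we obtain $Z_c(a_c,B)\ge Z_{c,v}(a_c)>0$ almost surely. ∎

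## Appendix

### Iterates of the one-dimensional operator

We use Harris's theorem in the following form [17]. Let $\mathcal P$ be a Markov kernel, and let $V\ge1$ satisfy $\mathcal PV\le\gamma V+C$ with $\gamma<1$. Suppose that on each sublevel set of $V$ the measures $\mathcal P(y,\cdot)$ dominate a common nonzero measure. Then there are an invariant probability $\mu$ with $\mu(V)<\infty$ and a number $\zeta<1$ such that $|\mathcal P^kg-\mu(g)|\le C\zeta^kV$ whenever $|g|\le V$.

**Lemma A.1.** *Let $\theta>0$ and $\bar K=\frac{\theta+2}2K_\theta$. There is a finite measure $\nu$ on $(0,1)$ such that $\Pi g=\nu(g)h_\theta$ satisfies $\|\bar K^k-\Pi\|\le C\zeta^k$ for some $\zeta<1$. Moreover, $\Pi$ is a projection onto $\mathbb Ch_\theta$ and $\bar K\Pi=\Pi\bar K=\Pi$.*

*Proof.* For $0<y<1$, a change of variables gives
$$K_\theta g(y)=\int_y^1\frac{y^{\theta+1}}{z^{\theta+2}}\,g(z)\,dz+\int_0^y\frac{(1-y)^{\theta+1}}{(1-z)^{\theta+2}}\,g(z)\,dz .\tag{15}$$
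By (4), $\mathcal Pg=\bar K(h_\theta g)/h_\theta$ is a Markov kernel on $(0,1)$. Put $V=1/h_\theta$. The function
$$\bar K1(y)=\frac{\theta+2}{2\theta+2}\big(2-y^{\theta+1}-(1-y)^{\theta+1}\big)$$
tends to $(\theta+2)/(2\theta+2)<1$ at both endpoints. So $\bar K1\le\gamma+Ch_\theta$ for some $\gamma<1$, which means that $\mathcal PV\le\gamma V+C$.

For $y\in[t,1-t]$ the density in (15) is at least $t^{\theta+1}$. Hence $\mathcal P(y,dz)\ge t^{\theta+1}h_\theta(z)\,dz$ there. Harris's theorem applied to $g/h_\theta$ proves the estimate on $(0,1)$, with $\nu=V\mu$.

At $y=0$ we have $\Pi g(0)=0$ and $\bar K^kg(0)=\big(\frac{\theta+2}{2\theta+2}\big)^kg(0)$, so the estimate holds there too. The remaining assertions follow from $\bar K^k\to\Pi$ and $\bar Kh_\theta=h_\theta$. ∎
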